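\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Diophantine $m$-tuples in imaginary quadratic number rings]{A short proof of a uniform bound for Diophantine $m$-tuples in imaginary quadratic number rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 11D09; secondary 11J68}
\keywords{Diophantine $m$-tuples, imaginary quadratic fields, gap principle, residues}

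\begin{abstract}
A Diophantine $m$-tuple in a ring consists of $m$ distinct nonzero elements whose pairwise products are each one less than a square. Ad\v zaga showed that $m\leqslant 42$ in the ring of integers of any imaginary quadratic field, using a theorem on simultaneous approximation and a computer search. We give a short proof which needs neither, and which yields $m\leqslant 39$. The deepest result it uses is the residue theorem.
\end{abstract}
\maketitle

\section{Introduction}

Baker and Davenport \cite{BD} showed that $\{1,3,8,120\}$ is not contained in a Diophantine quintuple of positive integers. The first absolute bound for Diophantine $m$-tuples of positive integers is due to Dujella \cite{Duj}, and He, Togb\'e and Ziegler \cite{HTZ} reached the sharp bound $m\leqslant4$. Much less is known in the ring of integers $\OK$ of an imaginary quadratic field $K$. Ad\v zaga \cite{Adz} proved that $m\leqslant42$ for every such $K$, and we know of no other proof of this theorem. Gupta \cite{Gup} used the same method to obtain $m\leqslant36$ when the products are one more than a square. For Gaussian integers, multiplication by $i$ makes the two problems equivalent.

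The proof in \cite{Adz} compares an upper and a lower bound on the largest element of a quadruple. The upper bound comes from a system of Pell-type equations and the simultaneous approximation theorem of Jadrijevi\'c and Ziegler \cite{JZ}. That theorem rests on the Pad\'e approximations of Rickert \cite{Ric} and Bennett \cite{Ben}. The lower bound requires a case analysis over several fields, and a computer search supplies the starting point for iterating it.

We keep the comparison of two bounds, but prove both directly. For the upper bound, we attach to the quadruple a weighted sum of three residues. After its denominator is cleared, this sum is a nonzero element of $\OK$, and it would have absolute value less than $1$ if the fourth element were too large. No Pell equations, approximation measures or determinants are needed. Crude estimates suffice, because our lower bound shows that the logarithms of the absolute values eventually grow at least like Fibonacci numbers. The case analysis is replaced by the fact that a quadratic has at most two roots. The computer search is replaced by a count of lattice points in a disc of radius $3$.

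The contour integral we use is of Rickert's type, with the parameters chosen as in \cite{Adz}. Sums of residues weighted by square roots that come from the fourth element also occur in recent work of Dujella, Kazalicki and Slijep\v cevi\'c \cite[Sections 1.3 and 8]{DKS}. There they are the entries of a Hankel determinant, used for regular triples of positive integers. Here a single sum is enough, and a recurrence shows that it can be chosen nonzero. We obtain the following result.

\begin{maintheorem}
For every imaginary quadratic field $K$, a Diophantine $m$-tuple in $\OK$ has $m\leqslant39$. In particular, none has $m\geqslant43$.
\end{maintheorem}

\section{A weighted sum of residues}\label{sec:res}

We regard $K$ as a subfield of $\CC$. For nonzero $x\in\OK$, the norm $|x|^2$ is a positive integer, so $|x|\geqslant1$. As in \cite{Adz}, the elements of a Diophantine $m$-tuple are nonzero and are listed in order of nondecreasing absolute value.

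In this section and the next, $\{a,b,c,d\}\subset\OK$ is a Diophantine quadruple with $|b|\geqslant3$ and $|c|\geqslant|b|^{55}$. Put
\begin{gather*}
z_0=abc,\qquad z_1=abc+b,\qquad z_2=abc+a,\\
A(z)=(z-z_0)(z-z_1)(z-z_2),\qquad \Delta=ab(a-b),\qquad H=2|abc|\geqslant|b|^{56}.
\end{gather*}
The disc $U=\{z:|z-z_0|<H/2\}$ contains the three distinct points $z_j$ and does not contain $0$. Hence there is a holomorphic function $\varphi$ on $U$ with $\varphi(z)^2=abdz$. The numbers
\begin{align*}
\Bigl(1+\frac1{cd}\Bigr)\varphi(z_0)^2&=a^2b^2(cd+1),\\
\Bigl(1+\frac1{ad}\Bigr)\varphi(z_1)^2&=b^2(ac+1)(ad+1),\\
\Bigl(1+\frac1{bd}\Bigr)\varphi(z_2)^2&=a^2(bc+1)(bd+1)
\end{align*}
are squares in $\OK$, and the first is nonzero. Let $1+\varepsilon_j$ be a square root, with nonnegative real part, of the factor in front of $\varphi(z_j)^2$. Then $|2+\varepsilon_j|\geqslant1$, and we have
\begin{equation}\label{eq:weights}
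|\varepsilon_j|\leqslant|(1+\varepsilon_j)^2-1|\leqslant\frac1{|d|},\qquad
w_j:=(1+\varepsilon_j)\varphi(z_j)\in\OK,\qquad w_0\neq0.
\end{equation}
Fix an integer $k\geqslant1$, and define linear forms in $g\in\CC[z]$ by
\[
R_j(g)=\Res_{z=z_j}\frac{g(z)\varphi(z)}{A(z)^k},\qquad
L(g)=\sum_{j=0}^2(1+\varepsilon_j)R_j(g).
\]

\begin{lemma}\label{lem:nonzero}
We have $L(z^n)\neq0$ for some $n\in\{k,k+1,k+2\}$.
\end{lemma}

\begin{proof}
Since $\varphi'=\varphi/(2z)$, for $n\geqslant0$ we have
\[
\Bigl(\frac{z^{n+1}\varphi}{A^{k-1}}\Bigr)'=\frac{g_n\varphi}{A^k},
\qquad\text{where}\quad g_n=z^n\bigl((n+\tfrac32)A-(k-1)zA'\bigr).
\]
All residues of a derivative vanish, so $L(g_n)=0$. The polynomial $g_n$ is a linear combination of $z^n,\dots,z^{n+3}$. Its coefficient of $z^{n+3}$ is $n+\frac32-3(k-1)$, which is not an integer and so is not zero. Thus, if the lemma were false, induction would give $L(z^n)=0$ for all $n\geqslant k$. But the polynomial $g=z^kA^k/(z-z_0)$ is divisible by $z^k$, and $L(g)=z_0^kw_0\neq0$.
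\end{proof}

\begin{lemma}\label{lem:integer}
If $n\geqslant k$, then $(4\Delta^2)^kL(z^n)\in\OK$.
\end{lemma}

\begin{proof}
The binomial series $(1+4v)^{1/2}$ has integer coefficients, since it equals $1+2y$, where $y\in v\Z[[v]]$ is determined recursively by $y=v-y^2$. Hence $(1+4v)^{n+1/2}=\sum_h\beta_hv^h$ with $\beta_h\in\Z$. Fix $j$ and substitute $z=z_j+4\Delta u$. Near $u=0$,
\[
(1+\varepsilon_j)z^n\varphi(z)=w_jz_j^n\Bigl(1+\frac{4\Delta u}{z_j}\Bigr)^{n+1/2}
=\sum_{h\geqslant0}w_j\beta_hz_j^{n-h}\Delta^hu^h,
\]
and the coefficients with $h<k$ lie in $\OK$. Each difference $z_j-z_l$ with $l\neq j$ divides $\Delta$, and so does their product $A'(z_j)$. Therefore
\[
\frac{4\Delta^2}{A(z)}=\frac{\Delta}{A'(z_j)\,u}\prod_{l\neq j}\Bigl(1+\frac{4\Delta u}{z_j-z_l}\Bigr)^{-1}\in u^{-1}\OK[[u]].
\]
Multiply the first series by the $k$th power of the second. The coefficient of $u^{-1}$ involves only the terms with $h<k$, so it lies in $\OK$. This coefficient, multiplied by $4\Delta$, is $(4\Delta^2)^k(1+\varepsilon_j)R_j(z^n)$. Summing over $j$ proves the lemma.
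\end{proof}

\section{Gap principle (obtained by the residue theorem)}

Without the weights $1+\varepsilon_j$, the sum $L(z^n)$ would be an integral over a large circle, on which $A^{-k}$ is small. We choose $k$ to balance this integral against the error caused by the weights.

\begin{proposition}[Gap principle]\label{prop:gap}
Let $\{a,b,c,d\}\subset\OK$ be a Diophantine quadruple with $|b|\geqslant3$ and $|c|\geqslant|b|^{55}$. Then $|d|<|c|^{55}$.
\end{proposition}

\begin{proof}
Let $k\geqslant1$ be the integer with
\begin{equation}\label{eq:k}
H^{3k-4}<|d|\leqslant H^{3k-1},
\end{equation}
and take $n$ from Lemma \ref{lem:nonzero}. On $U$ we have $|z|<H$, so
\[
|z^n\varphi(z)|\leqslant M:=|b|\,|d|^{1/2}H^{k+5/2}.
\]
The circle $|z-z_0|=H/4$ encloses all three points $z_j$, and its distance from each is at least $H/4-|b|\geqslant H/5$. The circle $|z-z_j|=1/2$ encloses only $z_j$, and its distance from each of the three points is at least $1/2$, because they are distinct elements of $\OK$. These circles lie in $U$, and integrating over them gives
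\[
\Bigl|\sum_{j=0}^2R_j(z^n)\Bigr|\leqslant\frac H4\Bigl(\frac5H\Bigr)^{3k}M\leqslant\frac{125^kM}{4|d|},
\qquad |R_j(z^n)|\leqslant\frac{8^kM}{2}.
\]
By \eqref{eq:weights}, it follows that
\[
|L(z^n)|\leqslant\Bigl(\frac{125^k}{4}+\frac{3\cdot8^k}{2}\Bigr)\frac{M}{|d|}\leqslant\frac{125^kM}{|d|}.
\]
On the other hand, $(4\Delta^2)^kL(z^n)$ is nonzero, and it lies in $\OK$ by Lemma \ref{lem:integer}. As $|4\Delta^2|\leqslant16|b|^6$ and $16\cdot125<3^7\leqslant|b|^7$, we get
\[
1\leqslant\frac{|b|^{13k}M}{|d|}\leqslant\frac{|b|^{14k}H^{k+5/2}}{|d|^{1/2}}\leqslant\frac{H^{5k/4+5/2}}{|d|^{1/2}},
\]
where the last step uses $|b|^{56}\leqslant H$. Thus $|d|\leqslant H^{5k/2+5}$. By \eqref{eq:k}, this forces $3k-4<5k/2+5$, so $k\leqslant17$ and $|d|\leqslant H^{50}$. Since $H\leqslant|b|^3|c|<|c|^{11/10}$, the claim follows.
\end{proof}

\section{A lower bound on the growth of the elements}

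We now show that the elements of a large Diophantine $m$-tuple grow quickly. Let $\{a,b,c\}$ be a Diophantine triple, and write $ab+1=r^2$, $ac+1=s^2$, $bc+1=t^2$ with $r,s,t\in\OK$.

\begin{definition}
The triple $\{a,b,c\}$ is \emph{regular} if the number
\[
Q(a,b,c)=a^2+b^2+c^2-2ab-2ac-2bc-4=(c-a-b)^2-4r^2
\]
vanishes, that is, if $c=a+b\pm2r$.
\end{definition}

The next lemma is an analogue of a result of Jones \cite{Jon} for positive integers. Its proof sharpens the argument of \cite[Section 4]{Adz}, which uses the two extensions of a triple found by Arkin, Hoggatt and Straus \cite{AHS}.

\begin{lemma}\label{lem:triple}
Let $\{a,b,c\}$ be a Diophantine triple with $3\leqslant|a|\leqslant|b|\leqslant|c|$. If it is regular, then $|c|<6|b|$. Otherwise $|c|>2|ab|\geqslant6|b|$.
\end{lemma}

\begin{proof}
The first claim follows from $|r|^2\leqslant|b|^2+1<4|b|^2$. Suppose that the triple is not regular, and put $e_\pm=a+b+c+2abc\pm2rst\in\OK$. Expanding gives $e_+e_-=Q(a,b,c)\neq0$. Hence $|e_\pm|\geqslant1$, and so $|e_+|+|e_-|\leqslant|e_+e_-|+1$. With $\sigma=|a|+|b|+|c|$, we obtain
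\[
4|abc|-2\sigma\leqslant|e_++e_-|\leqslant|Q(a,b,c)|+1\leqslant\sigma^2+5.
\]
This says that $f(|c|)\geqslant0$, where $f(X)=(X+|a|+|b|+1)^2+4-4|ab|X$. However, $|a|+|b|+1\leqslant\frac73|b|\leqslant\frac79|ab|$, so
\[
f(|b|)\leqslant\Bigl(\frac{100}{9}-12\Bigr)|b|^2+4<0,\qquad
f(2|ab|)\leqslant\Bigl(\frac{625}{81}-8\Bigr)|ab|^2+4<0.
\]
Being convex, $f$ is negative for $|b|\leqslant X\leqslant2|ab|$. Therefore $|c|>2|ab|$.
\end{proof}

\begin{lemma}\label{lem:small}
In a Diophantine $m$-tuple $\{a_1,\dots,a_m\}$ with $m\geqslant20$, we have $|a_{20}|\geqslant3$.
\end{lemma}

\begin{proof}
Suppose that $|a_{20}|<3$, and write $a_1a_j+1=r_j^2$ for $2\leqslant j\leqslant20$. Choose the signs so that each $r_j$ is a nonnegative integer or has positive imaginary part. These $19$ elements of $\OK$ are distinct and different from $1$. Their norms are integers less than $10$, so $|r_j|\leqslant3$. The only possible real values are $0$, $2$ and $3$.

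Write $\OK=\Z+\Z\omega$ with $\operatorname{Im}\omega\geqslant\sqrt3/2$. Each nonreal $r_j$ lies in a row $\Z+l\omega$ with $l\in\{1,2,3\}$. The line through this row meets the disc $|z|\leqslant3$ in a chord of length at most $\sqrt{36-3l^2}$. So the three rows contain at most $6$, $5$ and $4$ of the $r_j$. This leaves room for only $3+6+5+4=18$ values, a contradiction.
\end{proof}

\begin{lemma}\label{lem:growth}
In a Diophantine $m$-tuple $\{a_1,\dots,a_m\}$, we have $|a_n|>|a_{n-1}a_{n-2}|$ whenever $24\leqslant n\leqslant m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small}, we may apply Lemma \ref{lem:triple} to the three triples $\{a_j,a_{n-1},a_n\}$ with $n-4\leqslant j\leqslant n-2$. The monic quadratic $Q(X,a_{n-1},a_n)$ has at most two roots, so one of these triples is not regular. Hence $|a_n|>6|a_{n-1}|$, which shows that none of them is regular. The triple with $j=n-2$ now gives the claim.
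\end{proof}

\section{An upper bound on the number of elements}

It remains to compare the two bounds.

\begin{theorem}\label{thm:main}
For every imaginary quadratic field $K$, a Diophantine $m$-tuple in $\OK$ has $m\leqslant39$. In particular, none has $m\geqslant43$.
\end{theorem}

\begin{proof}
Suppose that $\{a_1,\dots,a_{40}\}\subset\OK$ is a Diophantine $40$-tuple, and let $n\in\{22,31\}$. By Lemma \ref{lem:growth}, the numbers $|a_n|,|a_{n+1}|,\dots,|a_{n+9}|$ are bounded below by the powers of $|a_n|$ with exponents
\[
1,\ 1,\ 2,\ 3,\ 5,\ 8,\ 13,\ 21,\ 34,\ 55.
\]
Thus $|a_{31}|\geqslant|a_{22}|^{55}$ and $|a_{40}|\geqslant|a_{31}|^{55}$. Since $|a_{22}|\geqslant3$ by Lemma \ref{lem:small}, the quadruple $\{a_{21},a_{22},a_{31},a_{40}\}$ contradicts Proposition \ref{prop:gap}.
\end{proof}

Allowing $0$ as an element raises the bound to $40$, so $m\geqslant43$ is excluded under that convention too. The constants were chosen to be easy to check by hand, and we do not expect $39$ to be close to the true maximum.

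\end{document}
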